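\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{con}[lem]{Conjecture}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Siegel discs of the semistandard map which are not graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns a complex analogue of Birkhoff's theorem that the rotational invariant circles of a twist map are graphs. Tangerman (2026) conjectured that every Siegel disc of the semistandard map with rotation number of bounded type is a graph over the configuration variable. We show that this is false in every interval of rotation numbers: for each $N$, the noble numbers whose Siegel disc has at least $N$ points in one vertical line are dense. Near rotation number zero we also determine where the graph property is lost. Under a mild condition on the Brjuno function, the linearization has radius of univalence $8\sin^2(\pi\omega)\,\omega^{(4+o(1))\omega}$, while its radius of convergence is at least $8\sin^2(\pi\omega)\,\omega^{(3+o(1))\omega}$.
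\end{abstract}

\section{Introduction}

For an irrational number $\alpha$, let $\alpha_0=\{\alpha\}$ and $\alpha_{j+1}=\{1/\alpha_j\}$ be its orbit under the Gauss map. The Brjuno function \cite{MMY} is
\[
B(\alpha)=\sum_{j\ge0}\alpha_0\cdots\alpha_{j-1}\log\frac1{\alpha_j},
\]
and $\alpha$ is a Brjuno number if $B(\alpha)<\infty$. This holds almost everywhere. It also holds for all numbers of bounded type, in particular for the noble numbers, whose partial quotients are eventually equal to $1$. By the work of Siegel \cite{Si}, Brjuno \cite{Br} and Yoccoz \cite{Yo}, the function $B$ governs the existence and the size of rotation domains in one complex variable.

Small divisors also govern the invariant circles of area-preserving twist maps. Here there is in addition a geometric constraint which does not depend on arithmetic: by a theorem of Birkhoff, every rotational invariant circle is a Lipschitz graph over the angle (see \cite{He}). An analytic invariant circle extends to an invariant complex curve, and one may ask whether this curve is still a graph. The basic model for such complex curves is the semistandard map of Greene and Percival \cite{GP}, which keeps one of the two exponentials in the force of the standard map.

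\subsection{Siegel discs of the semistandard map: old and new results}

In exponential coordinates the semistandard map is
\[
(Z,W)\longmapsto (ZWe^{-Z},\,We^{-Z}).
\]
Let $\omega$ be irrational and $\lambda=e^{2\pi i\omega}$. There is a unique formal series $u(z)=\sum_{n\ge1}u_nz^n$ such that
\begin{equation}\label{eq:main}
u(\lambda z)-2u(z)+u(z/\lambda)=-Z(z),\qquad Z(z):=ze^{u(z)}=\sum_{n\ge1}Z_nz^n .
\end{equation}
Its coefficients are positive, since $u_n=Z_n/D_n$ with $D_n=4\sin^2(\pi n\omega)$. Let $\rho(\omega)$ be its radius of convergence. The relation between $\rho$ and $B$ was studied by Marmi \cite{Ma} and made precise by Davie.

\begin{thm}[\cite{Da}]
One has $\rho(\omega)>0$ if and only if $\omega$ is a Brjuno number, and $\log\rho+2B$ is bounded on the set of Brjuno numbers.
\end{thm}

The \emph{Siegel disc} of a Brjuno number $\omega$ is the invariant curve
\[
\Sigma_\omega=\bigl\{\bigl(Z(z),\,Z(z)/Z(z/\lambda)\bigr):\ |z|<\rho(\omega)\bigr\},
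\]
on which the map acts as $z\mapsto\lambda z$. It is a graph near its centre $(0,\lambda)$. On the basis of numerical pictures, Tangerman proposed the following global statement.

\begin{con}[{\cite[Conjecture 3]{Ta}}]\label{con}
If $\omega$ has bounded type, then $\Sigma_\omega$ is the graph $W=H(Z)$ of a holomorphic function $H$.
\end{con}

Let $\val(\omega)$ be the valence of $Z$, that is, the supremum over $\zeta\in\mathbb C$ of the number of distinct solutions of $Z(z)=\zeta$ in $|z|<\rho(\omega)$. It counts the points of $\Sigma_\omega$ in a vertical line, and $\Sigma_\omega$ is a graph exactly when $\val(\omega)=1$ (Lemma \ref{lem:inj}).

We study $\val$ near a reduced fraction $p/q$. If $|q\omega-p|<1/(2q)$, then $p/q$ is a convergent $p_k/q_k$ of $\omega$, and we put
\begin{equation}\label{eq:aalpha}
a=\frac1{|q\omega-p|},\qquad \alpha=\frac{|q_{k+1}\omega-p_{k+1}|}{|q_k\omega-p_k|}.
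\end{equation}
Thus $a$ is large when the $(k+1)$-th partial quotient of $\omega$ is large, and $\alpha$ is the tail of the continued fraction after this partial quotient.

\begin{thm}\label{thm:A}
For every rational $p/q$ there are $\eps>0$ and $a_0$ such that, if $a\ge a_0$ and $B(\alpha)\le\eps\log a$, then
\[
\val(\omega)\ge a^{1/(5q)}.
\]
\end{thm}

\begin{cor}\label{cor}
For every $N$, the set $\{\omega:\val(\omega)\ge N\}$ contains a dense set of noble numbers, and it has Lebesgue density one at every rational number. In particular Conjecture \ref{con} is false.
\end{cor}

Near $p/q=0$ we can say more. Let $\rho_u(\omega)$ be the largest $r\le\rho(\omega)$ such that $Z$ is injective on $|z|<r$.

\begin{thm}\label{thm:B}
For every $\delta>0$ there are $\eps>0$ and $\omega_0>0$ with the following property. If $0<\omega<\omega_0$ and $B(1/\omega)\le\eps\log(1/\omega)$, then
\begin{itemize}
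\item[\rm(i)] $\rho(\omega)\ge 8\sin^2(\pi\omega)\,\omega^{(3+\delta)\omega}$;
\item[\rm(ii)] $8\sin^2(\pi\omega)\,\omega^{(4+\delta)\omega}\le\rho_u(\omega)\le 8\sin^2(\pi\omega)\,\omega^{(4-\delta)\omega}$;
\item[\rm(iii)] $Z$ has at least $\omega^{-1+\delta}$ critical points in $|z|<\rho(\omega)$, and $\val(\omega)\ge\omega^{-1/2+\delta}$.
\end{itemize}
\end{thm}

The closest earlier work is that of Berretti, Marmi and Sauzin \cite{BMS}, who computed the limit of the rescaled linearization as $\omega$ tends non-tangentially to $p/q$. In our normalization this limit is $x(1-x^q)^{-2/q}$. It is univalent in the unit disc, but it has critical points on the unit circle, at $x^q=-1$. The limit alone therefore cannot decide the conjecture. We shall follow $Z$ up to a distance of order $(\log a)/a$ from these critical points. There a rapid oscillation, caused by the next resonance $p_{k+1}/q_{k+1}$, dominates the variation of the limit function and makes the projection overlap itself.

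Several of our tools are classical. The majorant method and the counting of small divisors are those of Siegel and Brjuno \cite{Si,Br}. Tree expansions near a rational were used by Berretti and Gentile \cite{BG}, and cancellations obtained by regrouping trees go back to Eliasson \cite{El}. The use of time and energy coordinates along a complex separatrix comes from the theory of separatrix splitting of Lazutkin \cite{La} and Gelfreich \cite{Ge}. All the estimates that we need are proved below.

In Section \ref{s:not} we fix the notation and treat the small divisors. Section \ref{s:scal} describes the series $u$ truncated just before the resonance $q_{k+1}$. In Section \ref{s:conv} this truncation is used as a system of coordinates, in which we construct the Siegel disc. Section \ref{s:fail} contains the proofs of the results stated above, followed by some questions.

\section{Notation and preliminary results}\label{s:not}

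\begin{lem}\label{lem:inj}
The parametrization of $\Sigma_\omega$ by $z$ is injective. Hence $\Sigma_\omega$ is a graph over a subset of the $Z$-plane if and only if $\val(\omega)=1$.
\end{lem}

\begin{proof}
If $z$ and $z'$ give the same point, then iterating the map gives $Z(\lambda^nz)=Z(\lambda^nz')$ for all $n\ge0$. So $Z(sz)=Z(sz')$ for $|s|=1$, and the first Fourier coefficients give $z=z'$.
\end{proof}

For a power series $F=\sum F_nx^n$ we write
\[
[x^n]F=F_n,\qquad |F|=\sum|F_n|x^n,\qquad \|F\|_r=\sum|F_n|r^n,\qquad F'=x\,\frac{dF}{dx}.
\]
The notation $F\ll G$ means $|F_n|\le G_n$ for all $n$.

From now on we fix $p/q$ and $0<\delta\le1/(50q)$. Neither $u$ nor the quantities \eqref{eq:aalpha} change under $(\omega,p)\mapsto(-\omega,-p)$, so we may assume $q\omega-p=1/a>0$. We set
\[
\eps=\frac{\delta}{100},\qquad M=\lfloor(1-\eps)a\rfloor,\qquad d=a^{-\delta},\qquad r_*=a^{-3/M},\qquad r_\gamma=a^{-\gamma/a},
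\]
and we always assume that $a$ is large and that
\begin{equation}\label{eq:hyp}
B(\alpha)\le\eps\log a .
\end{equation}
The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $p/q$ and $\delta$. The symbol $o(1)$ refers to $a\to\infty$ and is uniform in all other variables. Note that
\begin{equation}\label{eq:radii}
r_{3+4\eps}\le r_*,\qquad\qquad r_\gamma^M\le2a^{5\eps}r_\gamma^a\quad(3\le\gamma\le5).
\end{equation}

Put $Q=q_{k+1}$. The usual identities for convergents give
\begin{equation}\label{eq:Q}
a=Q+q\alpha,\qquad Qp\equiv-1\pmod q,\qquad Q\omega\equiv-\alpha/a\pmod 1 .
\end{equation}
We have $B(\alpha)\ge\log(1/\alpha)$. If $\alpha>1/2$, then also $B(\alpha)\ge\frac12\log\frac1{\alpha_0\alpha_1}=\frac12\log\frac1{1-\alpha}$. Therefore
\begin{equation}\label{eq:sin}
1/\sin\pi\alpha\le1/\min(\alpha,1-\alpha)\le a^{2\eps}.
\end{equation}

\subsection{Small divisors beyond the rational $p/q$}

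Let $\|\cdot\|$ denote the distance to $\mathbb Z$. We split
\[
\frac1{2a\|n\omega\|}=\chi_nk_n,\qquad \chi_n=\min\Bigl(1,\frac1{2a\|n\omega\|}\Bigr),\qquad k_n=\max\Bigl(1,\frac1{2a\|n\omega\|}\Bigr),
\]
and define recursively $K_n=k_n\max\{K_{n_1}\cdots K_{n_l}:\ l\ge0,\ n_1+\dots+n_l<n\}$.

\begin{lem}\label{lem:div}
The sum of $\chi_n$ over any interval of length $a$ is at most $C\log a$. Moreover $K_n\le e^{4nB(\alpha)/a}$.
\end{lem}

\begin{proof}
Let $\beta_j=|q_{k+j}\omega-p_{k+j}|=\alpha_0\cdots\alpha_{j-1}/a$. Recall that $\|n\omega\|\ge\beta_j$ for $0<n<q_{k+j+1}$, and that $q_{k+j+1}\ge1/(2\beta_j)$. In particular any $Q$ consecutive points $n\omega$ are $1/a$-separated modulo $1$, which gives the first claim.

Let $\mathcal A_j=\{n\ge1:\|n\omega\|<\beta_j/2\}$. Then $\log k_n\le\sum_{j:\,n\in\mathcal A_j}\log(1/\alpha_j)$. The elements of $\mathcal A_j$, and their positive differences, are at least $q_{k+j+1}$.

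Unfolding its definition, $K_n$ is the product of the numbers $k_m$ over the labels $m$ of a rooted tree. The root has label $n$, and each label exceeds the sum of the labels of its children. Call this excess the weight of the vertex; the total weight is $n$. Mark the vertices with label in $\mathcal A_j$. To a marked vertex with no marked descendant assign its subtree. To a marked vertex with exactly one maximal marked descendant assign its subtree minus the subtree of that descendant. These sets are disjoint and each has weight at least $q_{k+j+1}$. The remaining marked vertices are no more numerous than those of the first kind. So at most $2n/q_{k+j+1}\le4n\beta_j$ vertices are marked. Summing over $j$ gives $\log K_n\le4nB(\alpha)/a$.
\end{proof}

\section{Scaling properties of the truncated series}\label{s:scal}

We allow the rotation number to take complex values $(p+\mu)/q$, and put
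\[
\nu=2\pi i(p+\mu)/q,\qquad \nu_0=2\pi i\omega,\qquad \Delta_s=\{\nu:\ |\mu-1/a|\le s\eps/(2a)\}.
\]
For $\nu\in\Delta_1$ and $1\le n\le M$ we have $0<|n\mu|\le1-\eps/2$. Hence $D_n=4\sin^2(\pi n(p+\mu)/q)$ does not vanish, and $u_n$ is holomorphic in $\nu$. More precisely, for these indices,
\begin{equation}\label{eq:D}
c\le|D_n|\le C\quad\text{if }q\nmid n,\qquad\qquad \sigma_j:=\frac{j^2D_q}{D_{jq}}=\Bigl(\frac{j\sin\pi\mu}{\sin\pi j\mu}\Bigr)^2=1+O(j^2/a^2).
\end{equation}

\subsection{The coefficients below the next resonance}

Let $\varpi(z)=z\exp\sum_{q\mid n}u_nz^n$, so that $\varpi_n=0$ unless $n\equiv1\pmod q$. Iterating the relation $Z=\varpi\exp\sum_{q\nmid n}Z_nz^n/D_n$ gives
\begin{equation}\label{eq:tree}
Z_n=\sum_{m\ge1}\frac1{m!}\sum_{\mathcal T}\ \sum_{n_1+\dots+n_m=n}\varpi_{n_1}\cdots\varpi_{n_m}\prod_{e\in\mathcal T}\frac1{D_{n(e)}} .
\end{equation}
Here $\mathcal T$ is a rooted tree on $\{1,\dots,m\}$. An edge $e$ separates $m(e)$ vertices from the root, and $n(e)$ is the sum of the $n_i$ over these vertices. Only trees with $q\nmid m(e)$ for all $e$ are allowed, and only $m\equiv n\pmod q$ contributes. If $m\le q$, all trees are allowed.

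Write $D^0_n=4\sin^2(\pi np/q)$ and define
\[
s_0=\frac1{q!}\sum_{\mathcal T\text{ on }\{1,\dots,q\}}\ \prod_{e\in\mathcal T}\frac1{D^0_{m(e)}}>0,\qquad \ell=\Bigl(\frac{2D_q}{qs_0}\Bigr)^{1/q},
\]
with the branch of $\ell$ which is positive at $\nu_0$. Then $|\ell|\asymp a^{-2/q}$. We use the variables $z=\ell x$ and $y=x^q$, put $U_n=u_n\ell^n$, and define $R$ and $Y$ by
\[
q\sum_{j\ge1}U_{jq}y^j=-2\log(1-y)+R(y),\qquad Y=\frac{y\,e^{R}}{(1-y)^2}.
\]
Thus $\varpi(\ell x)=\ell x(1-y)^{-2/q}e^{R/q}$ and $\varpi(\ell x)^q=\ell^qY$. These series are only used up to order $M$ in $x$.

\begin{pro}\label{pro:coef}
For $\nu\in\Delta_1$ and $n\le M$,
\[
U_n=\frac2n+O\Bigl(\frac n{a^2}\Bigr)\ \text{ if }q\mid n,\qquad\qquad U_n=O\Bigl(\frac{(n/a)^{2/q}}n\Bigr)\ \text{ if }q\nmid n .
\]
Moreover, if $n=m+jq\le M$ with $1\le m\le q$, then
\begin{equation}\label{eq:varpi}
[x^n]\,\varpi(\ell x)^m=\ell^m\bigl(1+O(n^2/a^2)\bigr)\,[y^j](1-y)^{-2m/q}.
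\end{equation}
\end{pro}

\begin{proof}
Let $n=jq\le M$, $t=j/a\le1$ and $\hat Y=y(1-y)^{-2}e^{|R|}$. In the term $m=q$ of \eqref{eq:tree} we expand
\[
\prod_e\frac1{D_{n(e)}}=\Bigl(\prod_e\frac1{D^0_{m(e)}}\Bigr)\Bigl(1-\frac{2\pi\mu}q\sum_en(e)\cot\frac{\pi m(e)p}q+O(t^2)\Bigr).
\]
The linear part contributes zero. Indeed, the weight $\varpi_{n_1}\cdots\varpi_{n_q}$ is symmetric, so $n(e)$ may be replaced by $jm(e)$. The first factor does not depend on the root, because $D^0_i=D^0_{q-i}$. Finally, if an edge splits the vertices into parts of sizes $i$ and $q-i$, then summing over the $q$ roots gives
\[
(q-i)\,i\cot(\pi ip/q)+i\,(q-i)\cot(\pi(q-i)p/q)=0 .
\]
The terms $m=lq$ with $l\ge2$ are bounded using \eqref{eq:D} and the number $m^{m-1}\le e^mm!$ of rooted trees. Since $qU_n=qZ_n\ell^n/D_n$, we obtain
\begin{equation}\label{eq:rec}
\frac2j+R_j=\frac{2\sigma_j}{j^2}\Bigl(Y_j+O\Bigl(t^2\hat Y_j+\sum_{l\ge2}C^la^{2-2l}[y^j]\hat Y^l\Bigr)\Bigr).
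\end{equation}
The right side involves only the $R_i$ with $i<j$.

We prove by induction that $|R_j|\le Aja^{-2}e^{\Lambda j/a}$, for constants $A,\Lambda$ to be chosen. We use the inequality
\begin{equation}\label{eq:binom}
[y^i]\Bigl(\sum_m my^m\Bigr)^l=\binom{i+l-1}{2l-1}\le\frac{i^{2l-1}}{(2l-1)!}.
\end{equation}
With the inductive hypothesis it gives
\begin{equation}\label{eq:expR}
[y^i]e^{|R|}\le Ae^{At^2}\,ia^{-2}e^{\Lambda i/a}\qquad(1\le i<j).
\end{equation}
Hence, for $m\le j$,
\[
|Y_m-m|\le\hat Y_m-m=\sum_{1\le i<m}(m-i)[y^i]e^{|R|}\le Ae^{At^2}\,me^{\Lambda m/a}\min(t^2/6,\Lambda^{-2}).
\]
If $\Lambda^2\ge Ae^A$, then $\hat Y_m\le2me^{\Lambda m/a}$. Now \eqref{eq:D}, \eqref{eq:rec} and \eqref{eq:binom} yield
\[
|R_j|\le ja^{-2}e^{\Lambda t}\Bigl(C_1+2Ae^{At^2}\min\bigl(\tfrac16,(\Lambda t)^{-2}\bigr)\Bigr),
\]
with $C_1$ independent of $A$ and $\Lambda$. Take $A=2C_1$. If $e^{At^2}\le3/2$, the second term in the bracket is at most $A/2$. For the remaining $t\le1$ the same holds once $\Lambda$ is large. This closes the induction and proves the claim for $q\mid n$.

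By \eqref{eq:expR}, $[y^i]e^{mR/q}=O(i/a^2)$ for $i\ge1$ and $m\le q$. Convolving with $[y^j](1-y)^{-2m/q}\asymp(j+1)^{2m/q-1}$ gives \eqref{eq:varpi}. In particular $\varpi(\ell x)\ll Ca^{-2/q}x(1-y)^{-2/q}$ up to order $M$. For any $m\ge1$ and $n=m+jq$ we have
\[
[y^j](1-y)^{-2m/q}=\frac{\Gamma(j+2m/q)}{j!\,\Gamma(2m/q)}\le \frac{C^mn^{2m/q-1}}{\Gamma(2m/q)}.
\]
So \eqref{eq:tree} gives $|Z_n\ell^n|\le n^{-1}\sum_{m\ge1}C^m(n/a)^{2m/q}/\Gamma(2m/q)\le Cn^{-1}(n/a)^{2/q}$. By \eqref{eq:D} this proves the claim for $q\nmid n$.
\end{proof}

\subsection{The truncation and its error}

From now on $x=e^t$. We define
\[
P=\sum_{n\le M}U_nx^n,\qquad X(t,\nu)=\log\ell+t+P,\qquad V=e^X=\ell xe^P,\qquad E=\sum_{n>M}V_nx^n,
\]
and $h=\partial_tX=1+P'$, $\psi=\partial_\nu X$. Both $h$ and $\psi$ are polynomials in $x$. A superscript $\pm$ means evaluation at $(t\pm\nu,\nu)$. Since $V_n=Z_n\ell^n=D_nU_n$ for $n\le M$, we have
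\begin{equation}\label{eq:approx}
X^+-2X+X^-+e^X=E .
\end{equation}

\begin{lem}\label{lem:bounds}
For $\nu\in\Delta_{1/2}$ one has $|h_n|\le C$ and $|E_n|\le Cn/a^2$. The norms $\|\cdot\|_1$ of $h$ and $\psi$ are $O(a)$, and those of their first derivatives in $t$ and $\nu$ are $O(a^2)$. If $|x|\le r_*$ and $|\nu-\nu_0|\le a^{-2}$, then
\[
\psi=\frac a{\pi i}\,(1+o(1)).
\]
\end{lem}

\begin{proof}
By Proposition \ref{pro:coef}, $P$ is the truncation of $-\frac2q\log(1-y)$ plus a polynomial $\tilde P$ with $|\tilde P_n|\le Cn^{-1}(n/a)^{2/q}$ on $\Delta_1$. In particular $\|\tilde P\|_1\le C$. We have $\psi=-i\cot\pi\mu+\partial_\nu\tilde P$, and by Cauchy's estimate each derivative in $\nu$ costs a factor $Ca$. This gives the bounds on $h$ and $\psi$. It also gives $\|\partial_\nu\tilde P\|_{r_*}\le Ca(\log a)^{-2/q}$, and hence the last claim.

From $V\ll|\ell|x(1-y)^{-2/q}e^{|\tilde P|}$ we get $\sum_{m\le n}|V_m|\le C(n/a)^{2/q}$ for all $n$. The identity $V'=hV$ reads
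\begin{equation}\label{eq:hV}
(n-1)V_n=\sum_{m\ge1}h_mV_{n-m}.
\end{equation}
Therefore $|V_n|\le Cn^{-1}(n/a)^{2/q}\le Cn/a^2$ for $n>M$.
\end{proof}

In the rest of this section $\nu=\nu_0$. Let $G=hE$ at $\nu=\nu_0$. The coefficient $G_Q$ measures the strength of the next resonance, and positivity shows that it is not small.

\begin{lem}\label{lem:GQ}
One has $c\le G_Q\le C$.
\end{lem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:bounds}. All the coefficients of $\varpi$, $h$ and $V$ are nonnegative, and $D_n\le4$. By Proposition \ref{pro:coef} there is $c_1\in(0,\eps/2)$ such that $h_n\ge1$ for $q\mid n$, $0\le n\le c_1a$, and such that the factor $1+O(n^2/a^2)$ in \eqref{eq:varpi} is at least $1/2$ for $n\le c_1a$. Keeping in \eqref{eq:tree} only the term with $1\le m\le q$, we get $V_n\ge c/a$ for all $n\in[c_1a/2,c_1a]$.

Suppose that $V_n\ge c/a$ on $[c_1a/2,N]$, where $c_1a\le N\le a$. Keep in \eqref{eq:hV} only the multiples $m$ of $q$ in $[c_1a/4,c_1a/2]$. This extends the bound to $n\le N+c_1a/4$, with a smaller $c$. After a bounded number of steps we reach $n=Q$. Hence $G_Q\ge\sum_{q\mid m,\ 0\le m\le c_1a}V_{Q-m}\ge c$.
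\end{proof}

\subsection{Behaviour away from the poles}

\begin{lem}\label{lem:point}
If $|x|\le r_*$ and $|1-y|\ge d$, then $\displaystyle h=\frac{1+y}{1-y}+O(a^{-1/(4q)})$.
\end{lem}

\begin{proof}
Let $\Omega_j=\{|x|\le r_*:\ |1-y|\ge(1-2^{-j-1})d\}$. Only boundedly many $j$ will be used. If $\mathfrak m\in C_c^\infty(\mathbb R)$ is fixed, then
\[
\mathfrak m[F]:=\sum_n\mathfrak m(n/a)F_nx^n=\int_{\mathbb R}\hat{\mathfrak m}(s)F(xe^{is/a})\,ds
\]
for a Schwartz function $\hat{\mathfrak m}$. Splitting the integral at $|s|=\sqrt a$ shows that
\begin{equation}\label{eq:local}
\sup_{\Omega_{j+1}}|\mathfrak m[F]|\le C\sup_{\Omega_j}|F|+O(a^{-3})\qquad\text{if }\|F\|_{r_*}\le Ca .
\end{equation}
For $1\le m\le q$ let $F^{(m)}$ be the part of $F$ with exponents congruent to $m$ modulo $q$. It is a weighted average of $F$ over rotations which preserve each $\Omega_j$. Choose $\mathfrak m_m\in C_c^\infty(\mathbb R)$ equal on $[0,1-\eps]$ to $1/(4\sin^2(\pi(mp+s)/q))$ if $m<q$, and to $s^2/(4\sin^2(\pi s/q))$ if $m=q$. The terms with $n>M$ are controlled by Lemma \ref{lem:bounds} and $r_*^M=a^{-3}$. So on $|x|\le r_*$ we have
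\begin{gather}
P^{(m)}=\mathfrak m_m[V^{(m)}]+O(a^{-3}),\qquad (P^{(m)})'=\mathfrak m_m[(hV)^{(m)}]+O(a^{-2})\qquad(m<q),\label{eq:nonres}\\
(P^{(q)})''=a^2\,\mathfrak m_q[V^{(q)}]+O(a^{-1}).\label{eq:res}
\end{gather}

Put $b=(ad)^{-2/q}$. By Proposition \ref{pro:coef}, on $\Omega_0$ we have $\ell xe^{P^{(q)}}=O(b)$, and $P^{(m)}=O(1)$ for $m<q$. We claim that on $\Omega_j$
\[
P^{(m)}=O(b^{\min(m,j)})\quad(m<q),\qquad V^{(m)}=O(b^{\min(m,j+1)})\quad(m\le q).
\]
The first estimate implies the second. To see this, expand $V=\ell xe^{P^{(q)}}\exp\sum_{m<q}P^{(m)}$ and note that a monomial $P^{(m_1)}\cdots P^{(m_l)}$ contributes to $V^{(m)}$ only if $\sum m_i\ge m-1$. The second estimate implies the first one for $j+1$, by \eqref{eq:local} and \eqref{eq:nonres}. This proves the claim. Thus $V^{(q)}=O((ad)^{-2})$ on $\Omega_q$, and \eqref{eq:res} gives $(P^{(q)})''=O(d^{-2})$ on $\Omega_{q+1}$.

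Consequently $h^{(q)}-\frac{1+y}{1-y}$ has derivative $O(d^{-2})$ on $\Omega_{q+1}$. Its coefficients are $O(n^2/a^2)$, so it is $O(a^{-1/2})$ for $|x|\le1-a^{-1/2}$. Integrating along radii, we find that it is $O(a^{-1/2}d^{-2})=O(a^{-1/4})$ on $\Omega_{q+2}$.

Finally let $N_j=\sup_{\Omega_j}|h-h^{(q)}|\le Ca$. For $j\ge q+2$, \eqref{eq:local} and \eqref{eq:nonres} give $N_{j+1}\le Cb(d^{-1}+N_j)+Ca^{-2}$. Since $b\le a^{-7/(4q)}$, after $2q$ steps we get $N_j=O(b/d+a^{-2})=O(a^{-1/q})$.
\end{proof}

\section{Convergence of the full series}\label{s:conv}

\subsection{The truncation as a system of coordinates}

In terms of two consecutive values of $\log Z$, the semistandard map is $T(X_0,X_1)=(X_1,\,2X_1-X_0-e^{X_1})$. Let $\Phi(t,\nu)=(X^-,X)$.

\begin{lem}\label{lem:conj}
There are holomorphic functions $f(x,\nu)$ and $g(x,\nu)$ on $\{|x|\le r_*\}\times\Delta_{1/4}$ such that
\begin{equation}\label{eq:conj}
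T\circ\Phi(t,\nu)=\Phi(t+\nu+f+g,\ \nu+g).
\end{equation}
They are $O(x^{M+1})$ at $x=0$, one has $g=-hE+O(x^{2M+2})$, and
\begin{equation}\label{eq:fg}
a^2|f_n(\nu)|+a^3|g_n(\nu)|\le Cr_*^{-n}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:approx}, $T\circ\Phi=(X,X^+-E)$. The Jacobian of $(t,\nu)\mapsto(X,X^+)$ is the polynomial
\[
J=hh^++h\psi^+-h^+\psi .
\]
Differentiating \eqref{eq:approx} in $t$ and in $\nu$ gives $J-J^-=h\,\partial_\nu E-\psi\,\partial_tE=O(x^{M+1})$. Since $J_0=1$ and $e^{n\nu}\ne1$ for $1\le n\le M$, we get $J=1+O(x^{M+1})$. Also $\|J\|_1\le Ca^2$, by Lemma \ref{lem:bounds} and the bound $|e^{n\nu}|\le C$ for $n\le M$. Hence $J=1+O(1/a)$ on $\{|x|\le e^{1/a}r_*\}\times\Delta_{1/2}$.

Fix $(t,\nu)$ with $|x|\le r_*$ and $\nu\in\Delta_{1/4}$, so that $|E(t,\nu)|\le Cr_*^M=Ca^{-3}$. Solve
\[
\frac d{ds}(\tilde t,\tilde\nu)=E(t,\nu)\cdot\frac{(\psi,-h)}{J}(\tilde t,\tilde\nu),\qquad(\tilde t,\tilde\nu)\big|_{s=0}=(t,\nu).
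\]
The speed is $O(a^{-2})$, so the solution exists for $0\le s\le1$. Call its endpoint $(t+f,\nu+g)$. Along the solution $X$ is constant and $X^+$ has derivative $-E(t,\nu)$. This proves \eqref{eq:conj}. The functions $f$ and $g$ are holomorphic in $(x,\nu)$, also at $x=0$, and their orders of vanishing follow from those of $E$ and $J-1$.

Cauchy's estimate gives \eqref{eq:fg} for $f$. Along the solution we have $h/J=h(t,\nu)+O(1)$, by Lemma \ref{lem:bounds}. So $g+hE=O(a^{-3})$, and Cauchy's estimate applies to this function too. It remains to note that, for $n>M$, $|[x^n]hE|\le Cn/a\le Cr_*^{M-n}=Ca^{-3}r_*^{-n}$.
\end{proof}

\subsection{Construction of the Siegel disc}

We look for an invariant curve of the form $\Phi(t+\xi(x),\nu_0+\eta(x))$ with $\xi(0)=\eta(0)=0$. By \eqref{eq:conj} it is enough to solve
\begin{equation}\label{eq:xieta}
\eta(\lambda x)-\eta(x)=g(xe^\xi,\nu_0+\eta),\qquad \xi(\lambda x)-\xi(x)=\eta(\lambda x)+f(xe^\xi,\nu_0+\eta).
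\end{equation}
This system has a unique formal solution, and $\xi,\eta=O(x^{M+1})$. By Lemma \ref{lem:conj}, the part of $\eta$ of degree at most $2M$ is
\[
\eta^0(x)=\sum_{M<n\le2M}\frac{G_nx^n}{1-\lambda^n}.
\]

\begin{pro}\label{pro:conv}
Let $3+15\eps\le\gamma\le5$, $r=r_\gamma$ and $\kappa=a^3r^a=a^{3-\gamma}$. Then
\[
a\|\xi\|_r+a^2\|\eta\|_r\le a^{14\eps}\kappa,\qquad a^2\|\eta-\eta^0\|_r\le Ca^{34\eps}\kappa^2 .
\]
Moreover, with $\ell=\ell(\nu_0)$, one has $\rho(\omega)\ge\ell r_{3+15\eps}$ and
\begin{equation}\label{eq:rep}
Z(\ell x)=\exp X\bigl(t+\xi(x),\nu_0+\eta(x)\bigr)\qquad\text{for }|x|<r_{3+15\eps}.
\end{equation}
\end{pro}

\begin{proof}
Let $\zeta=a|\xi|+a^2|\eta|$. By \eqref{eq:fg} and Cauchy's estimate in $\nu$, both $a^2f(xe^\xi,\nu_0+\eta)$ and $a^3g(xe^\xi,\nu_0+\eta)$ are majorized by
\[
C\sum_{m>M}(x/r_*)^m\frac{e^{m\zeta/a}}{1-\zeta}.
\]
Since $a|\lambda^n-1|\ge4a\|n\omega\|$, \eqref{eq:xieta} shows that $\zeta_n$ is at most $C\chi_nk_n^2$ times the $n$-th coefficient of this series. By induction, $\zeta_nr_*^n\le K_n^2\tilde\zeta_n$, where $\tilde\zeta(s)=\sum_{n\ge1}\tilde\zeta_ns^n$ is defined by
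\[
\tilde\zeta_n=C\chi_n\,[s^n]\sum_{m>M}s^m\frac{e^{m\tilde\zeta/a}}{1-\tilde\zeta}.
\]
Take $s=(r/r_*)e^{8B(\alpha)/a}$. By Lemma \ref{lem:div}, $\|\zeta\|_r\le\tilde\zeta(s)$. By \eqref{eq:hyp} and \eqref{eq:radii}, $s^M\le2a^{13\eps}\kappa\le2a^{-2\eps}$, and so $s^a\le s^M=o(1)$.

Let $S_N=\sum_{n\le N}\tilde\zeta_ns^n$. Group the indices $m$ into the intervals $(M+(j-1)a,\,M+ja]$, on which $e^{m\tilde\zeta/a}\ll e^{(j+1)\tilde\zeta}$. If $S_{N-1}\le1/2$, the first part of Lemma \ref{lem:div} gives
\[
S_N\le C\log a\sum_{j\ge1}s^{M+(j-1)a}\,\frac{e^{(j+1)S_{N-1}}}{1-S_{N-1}}\le Cs^M\log a\le a^{14\eps}\kappa\le\frac12 .
\]
By induction this holds for all $N$, which proves the first estimate.

The series $\eta-\eta^0$ consists of the terms of $\eta$ of degree greater than $2M$. Comparing with the radius $r_{3+15\eps}$ and using $\kappa\ge a^{-2}$, we get
\[
a^2\|\eta-\eta^0\|_r\le(r/r_{3+15\eps})^{2M}\le C(a^{15\eps}\kappa)^{2-2\eps}\le Ca^{34\eps}\kappa^2 .
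\]

Finally, by \eqref{eq:conj} and \eqref{eq:xieta}, the function $\mathcal X(t)=X(t+\xi,\nu_0+\eta)$ satisfies $\mathcal X(t+\nu_0)-2\mathcal X(t)+\mathcal X(t-\nu_0)=-e^{\mathcal X(t)}$. The difference $\mathcal X-\log\ell(\nu_0)-t$ is holomorphic in $|x|<r_{3+15\eps}$ and vanishes at $x=0$. By uniqueness in \eqref{eq:main} it equals $u(\ell x)$.
\end{proof}

\section{Failure of the graph property}\label{s:fail}

\subsection{The linearization near a critical point of the limit}

We write $x=e^t$ with $t=i\pi/q+\tau$, and let $\tau$ range over the rectangle
\[
\mathcal R=\Bigl\{\tau:\ -5\le\frac{a\re\tau}{\log a}\le-3-\frac\delta2,\quad|\im\tau|\le d\Bigr\}.
\]
Put $L(\tau)=X(t+\xi,\nu_0+\eta)$, which is a branch of $\log Z(\ell x)$ by \eqref{eq:rep}, and $L_0(\tau)=X(t,\nu_0)$. By Lemma \ref{lem:point},
\begin{equation}\label{eq:L0}
\frac{dL_0}{d\tau}=h=O\bigl(|\tau|+a^{-1/(4q)}\bigr)
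\end{equation}
within distance $1/a$ of $\mathcal R$. Let $\Theta=G_Q/(2\pi\sin\pi\alpha)$. By Lemma \ref{lem:GQ} and \eqref{eq:sin}, $c\le\Theta\le Ca^{2\eps}$.

\begin{pro}\label{pro:asym}
Uniformly on $\mathcal R$,
\[
L(\tau)=L_0(\tau)-\Theta a^2x^Q\,(1+o(1)).
\]
\end{pro}

\begin{proof}
Let $x=re^{i\varphi}$ and $\kappa=a^3r^a$. Then $\kappa\le a^{-50\eps}$ and $r^Q\asymp r^a$. We have
\[
\eta^0(x)=\frac1{2\pi}\int_0^{2\pi}\mathcal K(\varphi-\theta)\,G(re^{i\theta})\,d\theta,\qquad\mathcal K(\phi)=\sum_{M<n\le2M}\frac{e^{in\phi}}{1-\lambda^n}.
\]
In this sum $qn\omega=(np+1)+(n/a-1)$, with $-\eps\le n/a-1\le1-2\eps$. By \eqref{eq:Q}, on each residue class $n\not\equiv Q\pmod q$ the sequence $1/(1-\lambda^n)$ has supremum and total variation $O(1)$. For $n=Q+jq$ we have $n\omega\equiv(j-\alpha)/a\pmod1$, and the same bounds hold for
\[
\frac1{1-\lambda^n}+\frac a{2\pi i(j-\alpha)} .
\]
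So $|\mathcal K|\le Ca^{1+2\eps}$ everywhere, by \eqref{eq:sin}. Suppose now that $q\phi\equiv s\pmod{2\pi}$ with $s=\pi+O(d)$. Summation by parts bounds by $O(1)$ both the sums with coefficients of bounded variation and the error made by letting $j$ run over $\mathbb Z$. Thus
\[
\mathcal K(\phi)=-\frac{a\,e^{iQ\phi}}{2\pi i}\sum_{j\in\mathbb Z}\frac{e^{ijs}}{j-\alpha}+O(1)
=\frac{a\,e^{iQ\phi}e^{i\alpha(s-\pi)}}{2i\sin\pi\alpha}+O(1)
=\frac{a\,e^{iQ\phi}}{2i\sin\pi\alpha}+O(a^{1+2\eps}d).
\]
This applies to $\phi=\varphi-\theta$ for all $\theta$ in the set $I=\{\theta:|1-r^qe^{iq\theta}|<d\}$.

On the circle of radius $r$, Lemma \ref{lem:bounds} and Parseval's identity give $\|h\|_{L^2}\le Ca^{1/2}$ and $\|E\|_{L^2}\le Ca^{-1/2}r^M$. Outside $I$ we have $|h|\le C/d$, by Lemma \ref{lem:point}. Hence
\[
\int_I|G|\,d\theta\le Cr^M,\qquad\int_{I^c}|G|\,d\theta\le Cd^{-1}a^{-1/2}r^M\le Cd\,r^M .
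\]
Together with Proposition \ref{pro:conv} this yields
\begin{equation}\label{eq:eta}
\eta(x)=\frac{aG_Qx^Q}{2i\sin\pi\alpha}+O\bigl(a^{1+2\eps}d\,r^M+a^{-2+34\eps}\kappa^2\bigr)=\frac{aG_Qx^Q}{2i\sin\pi\alpha}\,(1+o(1)).
\end{equation}
Indeed, the main term has modulus at least $c\kappa/a^2$, so the relative error is $O(a^{7\eps}d+a^{34\eps}\kappa)$.

Now $L-L_0=\int_0^1(h\xi+\psi\eta)\,ds$, where $h$ and $\psi$ are evaluated at $(t+s\xi,\nu_0+s\eta)$. By \eqref{eq:L0} and Lemma \ref{lem:bounds}, at these points $h=O(d+a^2|\eta|)=O(a^{-36\eps})$. So $h\xi=O(a^{-22\eps}\kappa/a)$. By Lemma \ref{lem:bounds} and \eqref{eq:eta}, $\psi\eta=-\Theta a^2x^Q(1+o(1))$, and this has modulus at least $c\kappa/a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} and Corollary \ref{cor}}

Let $v=a^{-1-2\delta}$. Choose $\tau_0$ with $|\im\tau_0|\le\pi/Q$ at which $-\Theta a^2x^Q=v$, and let $\tau_j=\tau_0+2\pi ij/Q$. The bounds on $\Theta$ give
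\[
3+2\delta-o(1)\le-\frac{a\re\tau_0}{\log a}\le3+2\delta+2\eps+o(1).
\]
If $1\le N\le a^{1/2}$, the discs $|\tau-\tau_j|\le1/Q$ with $0\le j\le N$ are disjoint and lie in $\mathcal R$. Suppose that on their convex hull
\begin{equation}\label{eq:N}
\frac Na\,\sup|h|=o(v).
\end{equation}
Then Proposition \ref{pro:asym} gives, on the $j$-th disc,
\[
L(\tau)-L_0(\tau_0)-v=v\bigl(e^{Q(\tau-\tau_j)}-1+o(1)\bigr).
\]
By Rouch\'e's theorem the left side vanishes in each disc. So $Z$ takes the value $e^{L_0(\tau_0)+v}$ at more than $N$ distinct points of $|z|<\rho(\omega)$.

Take $\delta=1/(50q)$ and $N=a^{1/(5q)}$. By \eqref{eq:L0} the left side of \eqref{eq:N} is $O(a^{-1-1/(20q)})$, while $v=a^{-1-1/(25q)}$. This proves Theorem \ref{thm:A}. \qed

\medskip
By \eqref{eq:Q}, the irrationals slightly to the right of $p/q$ are the numbers
\[
\omega=\frac pq+\frac1{q(Q+q\alpha)},
\]
where $Q$ is large, $Qp\equiv-1\pmod q$, and $\alpha\in(0,1)$ is irrational. Taking $\alpha=(\sqrt5-1)/2$ and $Q\to\infty$ gives noble numbers which tend to $p/q$ and whose valence tends to infinity. Since $B$ is finite almost everywhere, the measure of the set of $\alpha$ with $B(\alpha)\le\eps\log Q$ tends to $1$. The map $\alpha\mapsto\omega$ has bounded distortion, so this gives density one on the right of $p/q$. The left side is symmetric, and Corollary \ref{cor} follows. \qed

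\subsection{The radius of univalence for $\omega$ near $0$}

Here we prove Theorem \ref{thm:B}. We have $p/q=0/1$, $a=1/\omega$, $\alpha=\{1/\omega\}$, $y=x$, $\ell=8\sin^2\pi\omega$ and $r_\gamma=\omega^{\gamma\omega}$. We may assume $\delta\le1/50$, and it is enough to prove (iii) with $2\delta$ in place of $\delta$. Part (i) is contained in Proposition \ref{pro:conv}. For the other parts we sharpen Lemma \ref{lem:point}.

\begin{lem}\label{lem:sharp}
If $q=1$, $\nu=\nu_0$ and $|x|\le r_*$, then $(1-x)^2h=1-x^2+o(1/a)$.
\end{lem}

\begin{proof}
For $q=1$ we have $Z=\varpi$. So $h_n=2\sigma_nb_n$ for $1\le n\le M$, where
\[
b_n=\frac{Y_n}n=1+\sum_{1\le m<n}\Bigl(1-\frac mn\Bigr)\vartheta_m,\qquad\vartheta_m=[x^m]e^R=O(m/a^2).
\]
We have $b_{n+1}-b_n=\frac1{n(n+1)}\sum_{m\le n}m\vartheta_m$. Hence $b_n-1$ and its first and second differences are $O(n^2/a^2)$, $O(n/a^2)$ and $O(1/a^2)$ respectively. The same is true of $\sigma_n-1$, because $(\pi s/\sin\pi s)^2$ is even and smooth on $|s|\le1-\eps$. Thus the coefficients of $(1-x)^2h-(1-x^2)$ are $O(a^{-2})$ up to degree $M$, are $O(1)$ in degrees $M+1$ and $M+2$, and vanish afterwards. The sum is $O(a^{-2}(1-r_*)^{-1}+a^{-3})=o(1/a)$.
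\end{proof}

\noindent\emph{Univalence.} Let $|x|=r_{4+\delta}$ and $\tilde x=xe^{\xi(x)}$, so that $|\tilde x|\le r_*$. Proposition \ref{pro:conv}, applied at the radius $e^{1/a}|x|$, shows that $\xi'$, $a\eta'$ and $a^2\eta$ are all $O(a^{-1-\delta+14\eps})=o(1/a)$. Differentiating \eqref{eq:rep} and using Lemma \ref{lem:bounds}, we get
\[
\frac zZ\frac{dZ}{dz}=h(\tilde x,\nu_0)\,(1+o(1/a))+o(1/a).
\]
By Lemma \ref{lem:sharp},
\[
|1-\tilde x|^2\,\re\Bigl(\frac zZ\frac{dZ}{dz}\Bigr)=1-|\tilde x|^2+o(1/a)>0 .
\]
This real part is harmonic in $z$, so it is positive in the whole disc $|z|\le\ell r_{4+\delta}$. Therefore $Z$ is starlike, and hence injective, in this disc. This is the lower bound in (ii).

\medskip
\noindent\emph{Valence.} On $\mathcal R$ we have $x=-e^\tau$, and Lemma \ref{lem:sharp} gives $h=-\frac\tau2(1+o(1))$. For $N=a^{1/2-2\delta}$ the left side of \eqref{eq:N} is $O(N^2/a^2)=o(v)$. So $\val(\omega)\ge a^{1/2-2\delta}$.

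\medskip
\noindent\emph{Critical points.} At distance at least $1/a$ from the boundary of $\mathcal R$, Cauchy's estimate allows us to differentiate the formula of Proposition \ref{pro:asym}:
\begin{equation}\label{eq:dL}
\frac{dL}{d\tau}=-\frac\tau2\,(1+o(1))-\Theta Qa^2x^Q\,(1+o(1)).
\end{equation}
Let $\iota\in\{0,1\}$ be the parity of $Q$. For $|j|\le a^{1-2\delta}$ consider the map
\[
\tau\longmapsto\frac1Q\Bigl(\operatorname{Log}(-\tau)-\log(2\Theta Qa^2)+\pi i(2j+\iota)\Bigr)
\]
on the box $-9/2\le a\re\tau/\log a\le-3-\delta$, $|Q\im\tau-2\pi j|\le2\pi$. On this box $(\log a)/a\le|\tau|\le Ca^{-2\delta}$. So the map sends the box into itself, and its derivative $1/(Q\tau)$ is $o(1)$. Its fixed point $\tau_j^*$ satisfies $2\Theta Qa^2x^Q=-\tau$. Since $|\arg(-\tau)|<\pi/2$, different values of $j$ give points at distance at least $\pi/Q$.

On the disc $|\tau-\tau_j^*|\le1/Q$, formula \eqref{eq:dL} becomes
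\[
\frac{dL}{d\tau}=\frac{\tau_j^*}2\bigl(e^{Q(\tau-\tau_j^*)}-1+o(1)\bigr).
\]
By Rouch\'e's theorem each of these disjoint discs gives a critical point of $Z$. This completes (iii). For $j=0$ we have $|\tau_0^*|\le C(\log a)/a$, and so $Q\re\tau_0^*\le-4\log a+\log\log a+C$. The corresponding critical point lies in $|x|<r_{4-\delta}$, which gives the upper bound in (ii). \qed

\subsection{Open questions}

\subsubsection{Is the golden Siegel disc a graph?}
Our counterexamples accumulate at the golden mean, but each of them has one large partial quotient. The proof says nothing about the golden mean itself, and we have not computed the thresholds $a_0$ and $\omega_0$.

\subsubsection{What happens for almost every rotation number?}
By Corollary \ref{cor} the graph property fails on a set of positive measure in every interval. The constants in Theorem \ref{thm:A} depend on $p/q$, so we cannot conclude that it fails almost everywhere. This would follow from a version of the theorem which only requires a large partial quotient followed by a tail with bounded Brjuno function, uniformly in $q$.

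\end{document}
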